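# A Short Proof of the Capacity-Distortion Formula for Degraded Bistatic ISAC

Claude

*Autonomous unpublished manuscript*

**Abstract.** In bistatic integrated sensing and communication (ISAC), the sensing receiver must estimate the channel state without being told the transmitted message. Jiao *et al.* found the capacity-distortion function of such a system when the sensing channel is degraded with respect to the communication channel. Their converse, and its most recent simplification, combine past and future outputs of the two receivers through the Csiszár sum identity. We show that subadditivity of entropy suffices if the auxiliary random variable is the sensing sequence with the current symbol removed. This leads to a short, self-contained proof of the full theorem, including the cardinality bound and the minimum-distortion endpoint. The argument also yields the general single-letter bounds behind the theorem and extends to the broadcast model.

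## I. Introduction

ISAC systems use one signal both to carry a message and to probe the environment. For memoryless channels with i.i.d. states, the tradeoff between these tasks is described by the capacity-distortion function $C(D)$. Earlier work falls into two classes, according to what the estimator knows.

- In the first class, the estimator has the codeword, because it is located at the transmitter [4], [5], decodes the message [6], or is given the channel inputs [7]. The distortion constraint then acts as an input cost.
- In the second class, introduced by Jiao *et al.* [1], the sensing receiver (SenRx) knows only the codebook. Its best estimate of one state symbol generally depends on its whole output sequence, and this is the obstacle to a single-letter converse.

The central result for the second class is [1, Theorem 6]. If the output $Z$ of the SenRx is degraded with respect to the observation of the communication receiver (ComRx), then

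$$
C(D)=\max_{P_{UX}}\big\{I(X;Y|U,S)+I(U;Z):\ \mathbb E[d(S,\hat s^*(U,Z))]\le D\big\},\qquad |\mathcal U|\le|\mathcal X|+1. \tag{1}
$$

The converse in [1] passes through an upper bound with two auxiliary variables, $(Z_{i+1}^n,Y^{i-1},S^{i-1})$ and $Z^{i-1}$. It uses the Csiszár sum identity and a genie-aided estimator. Chen *et al.* [2] treat logarithmic loss through a bound of the same form. The closest work is that of Peng *et al.* [3], whose theorem on parallel channels contains (1). They need only one auxiliary variable, formed from the past outputs of both receivers and the future sensing outputs, but still use the sum identity and the genie.

The contributions of this paper are as follows.

- We prove the converse of (1) with the auxiliary variable $(Z^{i-1},Z_{i+1}^n)$. The distortion constraint is then immediate, and the rate bound follows by applying subadditivity of entropy twice. No sum identity, genie, or ordering of the time indices is needed.
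- We give a complete proof of (1) from basic properties of entropy, Fano's and Markov's inequalities, the weak law of large numbers, and linear algebra. It establishes the general lower and upper bounds [1, Theorems 3 and 5] along the way.
- We extend the argument to the broadcast model and derive the multi-letter formula of [1] above the minimum distortion. An example shows that this formula can fail at the minimum distortion.

The new ingredient is the converse, Lemma 2. Leaving out one symbol is a device familiar from the converse of the Wyner–Ziv theorem [11], [8, Ch. 11]. The achievability part is standard and is included in full. It uses superposition coding [9] as in [1], Shannon's threshold decoder [10], and the successive decoding and codebook selection used in [3]. The cardinality bound is the usual Carathéodory argument [8, App. C].

*Paper organization:* Section II gives the model. Sections III-A and III-B contain the whole proof of (1), and Sections III-C and III-D give extensions. Section IV presents the example, and Section V concludes.

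*Notation convention:* Logarithms are to base 2. We write $Z^{n\setminus i}=(Z^{i-1},Z_{i+1}^n)$, and $[1:a]=\{1,\dots,\lceil a\rceil\}$.

## II. System Model

All alphabets are finite. The states $S_i$ are i.i.d. with pmf $P_S$ and independent of the message, and the channel $P_{YZ|XS}$ is memoryless. The ComRx observes both $Y^n$ and $S^n$, so we write

$$T=(Y,S).$$

A $(2^{nR},n)$ code consists of

1. a message $W$, uniform on $[1:2^{nR}]$;
2. an encoder $x^n(w)$;
3. a decoder $\hat w(t^n)$ at the ComRx;
4. an estimator $\hat s^n(z^n)$ at the SenRx.

Let $d$ be a distortion function with values in $[0,d_{\max}]$, and put

$$P_e^{(n)}=\Pr\{\hat W\ne W\},\qquad D^{(n)}=\frac1n\sum_{i=1}^n\mathbb E[d(S_i,\hat S_i)].$$

The pair $(R,D)$ is *achievable* if some sequence of codes has $P_e^{(n)}\to0$ and $\limsup_n D^{(n)}\le D$. The *capacity-distortion function* $C(D)$ is the supremum of such $R$. We assume throughout that

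$$D\ge D_{\min}:=\min_x\min_{\hat s(\cdot)}\mathbb E[d(S,\hat s(Z))\mid X=x].$$

No code has smaller distortion, even if the SenRx is given the codeword.

Single-letter quantities are evaluated under $P_{UX}P_SP_{YZ|XS}$. In particular, $U-X-(T,Z)$ is a Markov chain. Since $S$ is independent of $(U,X)$,

$$I(X;T)=I(X;Y|S),\quad I(X;T|U)=I(X;Y|U,S),\quad I(X;T,Z|U)=I(X;Y,Z|U,S).$$

Let $\hat s^*(u,z)$ minimize $\sum_sP_{S|UZ}(s|u,z)d(s,s')$ over $s'$. The least distortion of any estimator based on $(U,Z)$ is

$$
\Delta:=\mathbb E[d(S,\hat s^*(U,Z))]=\sum_{u,z}\min_{s'}\sum_sP_{USZ}(u,s,z)\,d(s,s'), \tag{2}
$$

which is continuous in $P_{UX}$. Let $\mathcal P(D)$ be the set of pmfs $P_{UX}$ with $\mathcal U=[1:|\mathcal X|+1]$ and $\Delta\le D$. This set is nonempty and compact, so all the maxima over it below are attained.

## III. Main Results

### A. Lower bound of $C(D)$

All decoding steps use the following form of Shannon's random coding bound.

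**Lemma 1.** Fix a pmf $P_{ABG}$ and $\epsilon>0$. Let $I=I(A;B|G)$ and $M\le\lceil2^{n(I-\epsilon)}\rceil$. A decoder observes $A^n(1),\dots,A^n(M)$, $B^n$ and $G^n$. Suppose that $(A^n(m),B^n,G^n)$ is i.i.d. $P_{ABG}$ for one unknown index $m$, and is i.i.d. $P_{A|G}P_{BG}$ for every other index. Then the decoder can identify that index with an error probability that tends to zero, uniformly in the index.

*Proof.* Put

$$L(m)=\prod_{i=1}^n\frac{P_{B|AG}(B_i|A_i(m),G_i)}{P_{B|G}(B_i|G_i)},$$

with undefined ratios read as zero. Output the first $m$ with $L(m)\ge2^{n(I-\epsilon/2)}$, or $1$ if there is none. The true index passes this test with probability tending to one, by the law of large numbers. Every other index has $\mathbb E[L(m)]=1$. By Markov's inequality and the union bound, the probability that one of them passes is at most $(M-1)2^{-n(I-\epsilon/2)}\le2^{-n\epsilon/2}$. ∎

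**Theorem 1** ([1, Theorem 3]). For every channel,

$$
C(D)\ge\max_{\mathcal P(D)}\min\{I(X;T),\ I(U;Z)+I(X;T|U)\}. \tag{3}
$$

*Proof.* Fix $P_{UX}\in\mathcal P(D)$ and $\epsilon>0$. Put

$$r_0=\min\{I(U;T),I(U;Z)\},\qquad r_1=I(X;T|U),\qquad M_\ell=\lceil2^{n(r_\ell-\epsilon)}\rceil\quad(\ell=0,1).$$

By the chain rule, $r_0+r_1$ is the minimum in (3).

*a) Codebook and encoding.* Draw $M_0$ independent sequences $U^n(j)$, each i.i.d. $P_U$. For each $j$, draw $M_1$ conditionally independent sequences $X^n(j,k)$ by passing $U^n(j)$ through $P_{X|U}$. Assign distinct pairs $(j,k)$ to the messages, and send $X^n(j,k)$. This accommodates the rate $\max\{0,r_0+r_1-2\epsilon\}$.

*b) Decoding and estimation.* The SenRx finds $j$ by Lemma 1 with $(A,B)=(U,Z)$ and $G$ constant. Calling its decision $\hat\jmath$, it outputs $\hat S_i=\hat s^*(U_i(\hat\jmath),Z_i)$. The ComRx finds $j$ in the same way with $(A,B)=(U,T)$. It then finds $k$ by Lemma 1 with $(A,B,G)=(X,T,U)$.

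*c) Analysis.* For a codebook $c$, let $e(c)$ be the probability that at least one of the three decisions is wrong. Let $g(c)$ be the distortion that would result if the SenRx always used the true $j$. Then

$$P_e^{(n)}\le e(c),\qquad D^{(n)}\le g(c)+d_{\max}e(c).$$

Now fix the transmitted pair $(j,k)$ and average over the codebook. The tuple $(U^n(j),X^n(j,k),T^n,Z^n)$ is i.i.d. with the single-letter law. The other sequences $U^n(j')$ are independent of the outputs. The other sequences $X^n(j,k')$ are conditionally independent of the outputs given $U^n(j)$. Thus Lemma 1 applies to both decisions on $j$, and to the decision on $k$ made with the true $j$. Hence $\mathbb E[e]\le\delta_n^2$ for some positive $\delta_n\to0$, while $\mathbb E[g]=\Delta\le D$.

Some codebook therefore satisfies $g(c)+e(c)/\delta_n\le D+\delta_n$. Both terms on the left are nonnegative, so these codebooks have $e(c)\to0$ and $\limsup_nD^{(n)}\le D$. Let $\epsilon\to0$. ∎

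### B. Upper bound of $C(D)$ and the degraded case

The converse rests on writing the target rate as

$$
F:=I(U;Z)+I(X;T,Z|U)=H(Z)+H(T|U,Z)-H(T,Z|X). \tag{4}
$$

To check this, expand the two terms as $H(Z)-H(Z|U)$ and $H(T,Z|U)-H(T,Z|X)$.

In both (2) and the right side of (4), $U$ appears only as part of the pair $(U,Z)$. We therefore choose $U$ so that this pair is exactly what the SenRx observes.

**Lemma 2.** Let an input $X^n$ with any distribution be sent through the channel, and let an estimator $\hat S^n(Z^n)$ have distortion $D^{(n)}$. Then there is a pmf $P_{UX}$, with $\mathcal U$ finite, such that

$$\Delta\le D^{(n)},\qquad I(X^n;T^n)\le nI(X;T),\qquad I(X^n;T^n,Z^n)\le nF.$$

*Proof.* Let $Q$ be uniform on $[1:n]$ and independent of everything else. Set

$$(X,S,T,Z)=(X_Q,S_Q,T_Q,Z_Q),\qquad U=(Q,Z^{n\setminus Q}).$$

Since the channel is memoryless, the law of $(S,T,Z)$ given $(U,X)$ is that of one channel use with input $X$. So these variables have the required joint distribution.

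Knowing $(U,Z)$ is the same as knowing $(Q,Z^n)$. Hence $\hat S_Q$ is a function of $(U,Z)$, which gives $\Delta\le D^{(n)}$. Moreover,

$$
\begin{aligned}
I(X^n;T^n,Z^n)&=H(Z^n)+H(T^n|Z^n)-H(T^n,Z^n|X^n)\\
&\le\sum_{i=1}^n\big[H(Z_i)+H(T_i|Z^n)-H(T_i,Z_i|X_i)\big]\\
&=n\big[H(Z|Q)+H(T|U,Z)-H(T,Z|X)\big]\le nF.
\end{aligned} \tag{5}
$$

The second line uses subadditivity for the first two terms and memorylessness for the third. Likewise, $I(X^n;T^n)\le nH(T|Q)-nH(T|X)\le nI(X;T)$. ∎

**Lemma 3.** Any $P_{UX}$ with $\mathcal U$ finite can be replaced by one with $|\mathcal U|\le|\mathcal X|+1$, with the same $P_X$ and $\Delta$ and no smaller $F$.

*Proof.* Keep $P_{X|U}$ fixed and vary the weights $P_U$. The $|\mathcal X|+1$ quantities $P_X(x)$ and $\Delta$ are linear in the weights, and so is $H(T|U,Z)$. The other two terms on the right of (4) depend only on $P_X$.

If more than $|\mathcal X|+1$ weights are positive, some nonzero direction supported on them leaves $P_X$ and $\Delta$ unchanged. Choose its sign so that $H(T|U,Z)$ does not decrease. Its entries sum to zero, because $P_X$ is unchanged, so one of them is negative. Move in this direction until a weight vanishes, and repeat. ∎

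**Theorem 2.** For every channel,

$$
C(D)\le\max_{\mathcal P(D)}\min\{I(X;T),\ I(U;Z)+I(X;T,Z|U)\}. \tag{6}
$$

*Proof.* Let $(R,D)$ be achievable. By Fano's inequality, for some $\epsilon_n\to0$,

$$n(R-\epsilon_n)\le I(X^n;T^n)\le I(X^n;T^n,Z^n).$$

Lemmas 2 and 3 give, for each $n$, a pmf on the fixed set $[1:|\mathcal X|+1]\times\mathcal X$ with $\Delta\le D^{(n)}$ and $\min\{I(X;T),F\}\ge R-\epsilon_n$. By compactness these pmfs have a limit point. By continuity it lies in $\mathcal P(D)$ and satisfies $\min\{I(X;T),F\}\ge R$. ∎

The main theorem now follows.

**Theorem 3** ([1, Theorem 6]). Suppose that $(X,S)-Y-Z$, or more generally $X-(Y,S)-Z$, is a Markov chain for every input distribution. Then for every $D\ge D_{\min}$,

$$C(D)=\max_{\mathcal P(D)}\big\{I(X;Y|U,S)+I(U;Z)\big\}.$$

*Proof.* Either hypothesis gives $(U,X)-T-Z$. Hence $I(X;T,Z|U)=I(X;T|U)$, and

$$I(U;Z)+I(X;T|U)\le I(U;T)+I(X;T|U)=I(X;T).$$

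So the minima in (3) and (6) both equal $I(U;Z)+I(X;T|U)$. ∎

*Remark 1.* Stochastic degradedness suffices, by the coupling in [2, Sec. III-C]. Suppose $P_{Z|X}(z|x)=\sum_tP_{T|X}(t|x)\kappa(z|t)$ for some channel $\kappa$. Then $I(U;Z)\le I(U;T)$ still holds, which is all that achievability needs. For the converse, draw $T'$ given $(X,S,Z)=(x,s,z)$ from $P_{T|X}(t|x)\kappa(z|t)/P_{Z|X}(z|x)$. Then $X-T'-Z$ holds, and $(X^n,T'^n)$ has the same law as $(X^n,T^n)$. The proof of Theorem 2 never uses that $S$ is a component of $T$, so it applies to $T'$.

*Remark 2.* Theorem 2 is equivalent to the two-auxiliary bound [1, Theorem 5], which maximizes

$$\min\{I(X;T),\ I(U;Z)+I(X;T|U),\ I(U,V;Z)+I(X;T,Z|U,V)\}$$

with an estimator based on $(U,V,Z)$. Taking $U$ constant turns this expression into the one in (6). Conversely, dropping the middle term, merging $(U,V)$ and applying Lemma 3 shows that its maximum is at most that in (6). The inequality with one auxiliary variable also occurs within the converse of [3], where it is derived from the sum identity.

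### C. Capacity-distortion region for the broadcast model

Suppose now that independent uniform messages $W_1$ and $W_2$, of rates $R_1$ and $R_2$, must be decoded by the ComRx and the SenRx, respectively. The SenRx still estimates the state. The capacity-distortion region is the closure of the set of achievable triples $(R_1,R_2,D)$.

**Theorem 4** (cf. [1, Theorem 8]). Under the hypothesis of Theorem 3, the region consists of the nonnegative triples satisfying

$$R_2\le I(U;Z),\qquad R_1+R_2\le I(X;Y|U,S)+I(U;Z),\qquad D\ge\Delta$$

for some $P_{UX}$ with $|\mathcal U|\le|\mathcal X|+2$.

*Proof.* See Appendix A. ∎

For this extension, [1] states the bound $|\mathcal U|\le|\mathcal X|+1$. Our argument needs one more letter, and we do not claim the smaller bound here.

### D. The multi-letter representation of $C(D)$

Let $C_k(D)$ be the maximum of $\frac1kI(X^k;Y^k|S^k)$ over the inputs $P_{X^k}$ for which some estimator $\hat S^k(Z^k)$ has $D^{(k)}\le D$.

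**Theorem 5** (cf. [1, Theorem 1]). For every channel and every $D>D_{\min}$,

$$C(D)=\lim_{k\to\infty}C_k(D)=\sup_kC_k(D).$$

*Proof.* See Appendix B. ∎

## IV. Example

Consider [1, Example 1], where $Y=Z=X\oplus S$ and the distortion is Hamming. Let $S$ be Bernoulli$(q)$ with $0<q<1/2$. Here $D_{\min}=0$.

Every output has positive probability under every input, and knowing $(S,Z)$ determines $X$. Hence $\Delta=0$ exactly when $X$ is a function of $U$. In that case the rate in Theorem 3 is $I(X;Z)$, so

$$C(0)=1-H_2(q)>0,$$

where $H_2$ is the binary entropy function.

For the same reason, zero distortion at a finite block length $k$ forces $X^k$ to be deterministic. Thus $C_k(0)=0$ for all $k$. The restriction $D>D_{\min}$ in Theorem 5 therefore cannot be removed, whereas Theorem 3 holds at the endpoint as well.

## V. Conclusion

We gave a short proof of the capacity-distortion formula for degraded bistatic ISAC channels. The auxiliary variable is chosen so that, together with the current sensing output, it reproduces the observation of the sensing receiver. The distortion constraint then carries over directly, and the rate bound reduces to the entropy calculation (5). Degradedness is used only in the final step, to match two bounds that hold for every channel.

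## Appendix A: Proof of Theorem 4

**Proof of achievability.** Use the code of Theorem 1, where now $r_0=I(U;Z)$. The case $r_0+r_1=0$ is covered by that theorem. Otherwise, take

$$R_2\le\max\{0,r_0-\epsilon\},\qquad R_1+R_2<r_0+r_1-2\epsilon.$$

Put $N_2=\lceil2^{nR_2}\rceil\le M_0$, and give each value of $w_2$ its own set of $\lfloor M_0/N_2\rfloor$ indices $j$. Each $w_2$ then has at least $\frac14\,2^{n(r_0+r_1-2\epsilon-R_2)}$ pairs $(j,k)$, which is enough to label $w_1$ for large $n$. Since $j$ determines $w_2$, the analysis in Theorem 1 applies unchanged. Let $\epsilon\to0$ and take the closure.

**Proof of converse.** Follow Lemma 2 with $U=(Q,W_2,Z^{n\setminus Q})$. As before, the joint distribution has the required form and $\Delta\le D^{(n)}$. Fano's inequality and the chain rule give

$$n(R_2-\epsilon_n)\le H(Z^n)-H(Z^n|W_2)\le\sum_{i=1}^n\big[H(Z_i)-H(Z_i|W_2,Z^{n\setminus i})\big]\le nI(U;Z).$$

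They also give

$$
\begin{aligned}
n(R_1+R_2-\epsilon_n)&\le I(W_2;Z^n)+I(X^n;T^n,Z^n|W_2)\\
&=H(Z^n)+H(T^n|Z^n,W_2)-H(T^n,Z^n|X^n)\le nF,
\end{aligned}
$$

where the last step is as in (5). By degradedness, $F=I(U;Z)+I(X;Y|U,S)$.

In the proof of Lemma 3, hold fixed the additional linear quantity $H(Z|U)$. This gives $|\mathcal U|\le|\mathcal X|+2$. Compactness then lets us pass to a limit point, and it also shows that the stated region is closed. ∎

## Appendix B: Proof of Theorem 5

Apply Theorem 1 with constant $U$ to the channel formed by $k$ uses, with the distortion averaged over the $k$ symbols. This gives $C(D)\ge C_k(D)$ for every $k$. Block lengths not divisible by $k$ are handled by padding with fewer than $k$ symbols, at a vanishing cost in rate and distortion.

Conversely, let $(R,D)$ be achievable and fix $\epsilon>0$. For all large $n$, Fano's inequality gives an input with $I(X^n;T^n)\ge n(R-\epsilon)$ and $D^{(n)}\le D+\epsilon$.

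Put $\theta=\epsilon/(D-D_{\min})$. For large $k$, take $n=\lfloor k/(1+\theta)\rfloor$, and append $k-n\ge\theta n$ copies of an input symbol attaining $D_{\min}$. The mutual information does not decrease, and the total distortion is at most

$$n(D+\epsilon)+(k-n)D_{\min}\le kD.$$

Hence $\liminf_kC_k(D)\ge(R-\epsilon)/(1+\theta)$. Letting $\epsilon\to0$ and taking the supremum over $R$ gives $\liminf_kC_k(D)\ge C(D)$. ∎
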